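\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Minimal disks and planes by a Borsuk--Ulam argument]{Minimal disks and
planes through three points by a Borsuk--Ulam argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Mazet and Rosenberg. In a strictly mean
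convex Riemannian $3$-ball without closed minimal surfaces, an embedded minimal
disk can be made to pass through three given points, or through one given point
with a given tangent plane. The first statement comes from a Borsuk--Ulam
argument applied to signed distances, and the second is a limit of the first. We
also recover the corresponding results for minimal planes in asymptotically flat
$3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Chodosh and Ketover~\cite{ChKe} showed that, in an asymptotically flat
$3$-manifold without closed minimal surfaces, every point lies on a properly
embedded minimal plane. Mazet and Rosenberg~\cite{MaRo} then proved that, as for
affine planes in $\R^3$, one may prescribe either
\begin{itemize}
\item a point of the plane and the tangent plane there, or
\item three points of the plane.
\end{itemize}
They deduce this from the following theorem, for which we give a simpler proof.

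\begin{thm*}[Mazet--Rosenberg]
Let $M$ be the closed unit ball of $\R^3$ with a smooth Riemannian metric $g$.
Suppose that
\begin{itemize}
\item[(H1)] the boundary of $M$ is strictly mean convex, and
\item[(H2)] there is no closed embedded minimal surface in $M$.
\end{itemize}
Then each of the following requirements is met by some embedded minimal disk
$D\subset M$ with $\partial D=D\cap\partial M$.
\begin{enumerate}
\item $D$ contains a given point $q\in\Int M$, and $T_qD$ is a given $2$-plane
$V\subset T_qM$.
\item $D$ contains three given points $q_1,q_2,q_3\in\Int M$.
\end{enumerate}
\end{thm*}

The proof in \cite{MaRo}, which is the only one we know of, treats the two items
separately, and shows in each case that an evaluation map is onto. To define
these maps, the disks of a $4$-dimensional family are parametrized
simultaneously, using Smale's theorem on diffeomorphisms of the disk. Item~1
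then needs parametrizations that are conformal along the boundary, a homotopy in
$SO_3$ and a homology computation. Item~2 needs equivariant parametrizations and
a $9\times9$ Jacobian. Both use an expansion of the minimal disks spanning small
circles.

None of these steps appears below. A disk contains $q_1,q_2,q_3$ exactly when its
signed distances to these points vanish, and the three distances change sign with
the orientation of the disk. Oriented round circles in $\Sph^2$ form a $3$-sphere
minus two poles, on which reversal of orientation is the antipodal map. So if
each circle spanned a single minimal disk, item~2 would follow from the
Borsuk--Ulam theorem. What is true is that a generic curve spans an odd number of
them, and this is enough for the usual proof of that theorem by counting zeros.
Item~1 follows by letting the three points collide.

Our analytic input is White's degree theory, in the form already used in
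\cite{ChKe}. It includes the parity statement just mentioned, which \cite{MaRo}
does not quote: there, White's study of small curves is carried out again in a
more precise form. From \cite{MaRo} we keep the family of parametrized circles,
its symmetry group of order four, and the idea of perturbing it equivariantly and
counting modulo~$2$. Recording on which side of a disk a point lies is the idea
of the ``flip'' argument of \cite{ChKe}, and our proof can be read as a
three-point version of it. The topology is classical. It follows the ham sandwich
theorem \cite{StTu} and the homotopy proof of the Borsuk--Ulam theorem
\cite[Section~2.2]{Mat}; a related argument forces families of cycles through
prescribed points in the work of Gromov and Guth (see \cite{Gut}).

Section~\ref{sec:white} states what we need from White's theory. Item~2 is proved
in Section~\ref{sec:three} and item~1 in Section~\ref{sec:tangent}. In
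Section~\ref{sec:planes} we obtain the minimal planes from a compactness result
of \cite{ChKe}; there the maximum principle replaces a varifold argument of
\cite{MaRo}.

\section{White's theory of minimal disks}
\label{sec:white}

We write $\B\subset\R^3$ and $\D\subset\R^2$ for the closed unit ball and disk.
Scalar products, vector products, norms and distances are Euclidean. Until the
end of Section~\ref{sec:tangent}, $M=(\B,g)$ satisfies (H1) and (H2).

Fix $\alpha\in(0,1)$. The embeddings form an open subset $\cC$ of the Banach
manifold $C^{2,\alpha}(\Sph^1,\Sph^2)$. Consider the $C^{2,\alpha}$ minimal
embeddings $f:\D\to M$ that are transverse to $\partial M$ and satisfy
$f^{-1}(\partial M)=\Sph^1$. Let $\cM$ be the set of their classes $\sigma=[f]$
modulo diffeomorphisms of $\D$ fixing $\Sph^1$ pointwise, and let
\[
\delta:\cM\to\cC,\qquad \delta([f])=f|_{\Sph^1}.
\]
We also write $\sigma$ for the oriented surface $f(\D)$.

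\begin{thm}[White, Hoffman--White]\label{th:white}
Under \textup{(H1)} and \textup{(H2)} the following hold.
\begin{itemize}
\item[(a)] $\cM$ has a smooth Banach manifold structure for which $\delta$ is
smooth and Fredholm of index $0$. Locally on $\cM$, a representative
$f\in C^1(\D,\R^3)$ of $\sigma$ can be chosen continuously in $\sigma$.
\item[(b)] The map $\delta:\cM\to\cC$ is proper.
\item[(c)] Each regular value of $\delta$ has an odd number of preimages.
\item[(d)] There is a constant $C$ such that
$\area_g(\sigma)\le C\length_g(\partial\sigma)$ for all $\sigma\in\cM$.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem~3.3 and Section~8]{Whi1}, which extends work of Tomi and
Tromba \cite{ToTr}. Part (d) is \cite[Theorem~2.1]{Whi4}. Parts (b) and (c) come
from \cite{Whi2,Whi3} and (d); for this generality see
\cite[Theorem~2.1]{HoWh} and \cite[Theorem~10]{ChKe}. The manifold structure in
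(a) does not depend on coordinates on $\D$, so $[f]\mapsto[f\circ\rho]$ is a
diffeomorphism of $\cM$ for each isometry $\rho$ of $\D$.

The only fact about short curves that we need is the next lemma.

\begin{lem}\label{lem:short}
For each compact set $K\subset\Int M$ there is $\ell>0$ such that every
$\sigma\in\cM$ whose boundary has Euclidean length less than $\ell$ is disjoint
from $K$.
\end{lem}

\begin{proof}
The boundary of $\sigma$ stays a fixed distance away from $K$. So if $\sigma$
meets $K$, the monotonicity formula bounds its area from below by a positive
constant depending only on $M$ and $K$. By (d), the length of $\partial\sigma$ is
bounded from below too.
\end{proof}

\section{A minimal disk through three points}
\label{sec:three}

Let $U=\{(p,v)\in\Sph^2\times\Sph^2:\la p,v\ra=0\}$. Following \cite{MaRo}, define
$\Phi:U\times(-1,1)\to\cC$ by
\[
\Phi(p,v,t)(x,y)=tp+\sqrt{1-t^2}\,(x\,v+y\,p\wedge v),\qquad (x,y)\in\Sph^1.
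\]
This is the circle cut out of $\Sph^2$ by the plane $\la p,\cdot\ra=t$, with a
starting point determined by $v$. We say that $\sigma\in\cM$ has \emph{round
boundary} if $\delta(\sigma)$ lies in the image of $\Phi$.

\begin{thm}\label{th:three}
Any three points $q_1,q_2,q_3\in\Int M$ lie on a disk $\sigma\in\cM$ with round
boundary.
\end{thm}

The proof occupies the rest of this section. Let $\ell$ be given by
Lemma~\ref{lem:short} for the segment $K=[q_1,q_2]$. Fix $T\in(0,1)$ with
$2\pi\sqrt{1-T^2}<\ell$, and put
\[
P=U\times[-T,T].
\]
This is a compact $4$-manifold with boundary. We let an element $(a,b)$ of the
group $G=\{\pm1\}^2$ act
\begin{itemize}
\item on $P$, by $(p,v,t)\mapsto(ap,bv,at)$;
\item on $\cM$ and on maps defined on $\Sph^1$, by precomposition with
$(x,y)\mapsto(bx,aby)$;
\item on $\R^4$, by $(y_1,y_2,y_3,y_4)\mapsto(ay_1,ay_2,ay_3,by_4)$.
\end{itemize}
The action on $P$ is free, $\Phi$ is equivariant, and $(a,b)$ multiplies the
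orientation of a disk by $a$.

\subsection{A compact family of disks}

The following lemma is an equivariant case of Smale's transversality
theorem~\cite{Sma}. We include the standard proof.

\begin{lem}\label{lem:family}
There are smooth equivariant maps $\Psi:P\to\cC$, with
$\sup_P\|\Psi-\Phi\|_{C^{2,\alpha}}$ arbitrarily small, for which
\[
N=\{(\xi,\sigma)\in P\times\cM:\Psi(\xi)=\delta(\sigma)\}
\]
and the projection $\pi:N\to P$ have these properties: $N$ is a compact smooth
$4$-manifold with boundary $\pi^{-1}(\partial P)$, and each regular value of $\pi$
has an odd number of preimages.
\end{lem}

\begin{proof}
Given smooth equivariant maps
$\eta_1,\dots,\eta_m:P\to C^{2,\alpha}(\Sph^1,\R^3)$ and a small $c\in\R^m$, set
\[
\Psi_c=\frac{\Phi+\sum c_j\eta_j}{|\Phi+\sum c_j\eta_j|},
\]
the norm being taken pointwise on $\Sph^1$. This is an equivariant map $P\to\cC$,
smooth jointly with $c$. We choose the $\eta_j$ so that, for small $c$,
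\begin{equation}\label{eq:onto}
\im D\delta(\sigma)+\Span_j\big\{\partial_{c_j}\Psi_c(\xi)\big\}
=T_{\delta(\sigma)}\cC
\qquad\text{whenever }\Psi_c(\xi)=\delta(\sigma).
\end{equation}
Since $G$ acts freely on $P$, an equivariant map $\eta$ can take any value at a
given point: cut off a constant map near the point and extend by equivariance.
The cokernel of $D\delta$ has finite dimension, so finitely many $\eta_j$ give
\eqref{eq:onto} at any one solution $(\xi,\sigma)$ with $c=0$. The condition is
open and these solutions form a compact set by (b), so finitely many $\eta_j$
serve for all of them. By (b) again, \eqref{eq:onto} persists for $c$ in a small
open ball $A$ about $0$.

By \eqref{eq:onto} and (a), the solutions $(c,\xi,\sigma)\in A\times P\times\cM$
of $\Psi_c(\xi)=\delta(\sigma)$ form a manifold $W$ of dimension $m+4$, with
boundary $\{\xi\in\partial P\}$. The projection $W\to A$ is proper by (b). By
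Sard's theorem, this projection and its restriction to $\partial W$ have
arbitrarily small common regular values $c$. For $\Psi=\Psi_c$, the fiber $N$ is a
compact $4$-manifold with the stated boundary.

The tangent space of $N$ is given by $D\Psi(\dot\xi)=D\delta(\dot\sigma)$, so
$\ker D\pi=\{0\}\times\ker D\delta$. Both $\pi$ and $\delta$ have index $0$.
Hence, if $\xi$ is a regular value of $\pi$, then $\Psi(\xi)$ is a regular value
of $\delta$, and $\pi^{-1}(\xi)=\{\xi\}\times\delta^{-1}(\Psi(\xi))$ has odd
cardinality by (c).
\end{proof}

\subsection{The Borsuk--Ulam argument}

Take $\Psi$ as in Lemma~\ref{lem:family}, so close to $\Phi$ that the curves
$\Psi(\xi)$ with $\xi\in\partial P$ still have length less than $\ell$. The group
$G$ acts smoothly and freely on $N$.

\begin{prop}\label{prop:zero}
There is $(\xi,\sigma)\in N$ with $q_1,q_2,q_3\in\sigma$.
\end{prop}

\begin{proof}
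A disk $\sigma=[f]\in\cM$ separates $\B$ into two components. Let $s_i(\sigma)$ be
the distance from $q_i$ to $\sigma$, counted positively if $q_i$ lies in the
component into which $\partial_xf\wedge\partial_yf$ points, and negatively
otherwise. The function $s_i$ is continuous on $\cM$, because $|s_i|$ is
continuous and a point off $\sigma$ stays on the same side under $C^1$-small
changes of $f$. It changes sign with the orientation of $\sigma$. So
\[
F:N\to\R^4,\qquad F(\xi,\sigma)=\big(s_1(\sigma),s_2(\sigma),s_3(\sigma),0\big)
\]
is continuous and equivariant, and we must show that it has a zero. If
$(\xi,\sigma)\in\partial N$, then $\sigma$ misses the segment $[q_1,q_2]$ by
Lemma~\ref{lem:short}. Therefore
\begin{equation}\label{eq:F}
F_1F_2>0\quad\text{on }\partial N.
\end{equation}

We compare $F$ with a map built in the same way from affine planes. Choose a
regular value $\xi_0=(p_0,v_0,t_0)$ of $\pi$ with $|t_0|<T$. In the plane
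$\la p_0,\cdot\ra=t_0$, choose three non-collinear points $z_1,z_2,z_3$ of norm
less than $T$. Define the equivariant map $L:P\to\R^4$ by
\[
L(p,v,t)=\big(\la p,z_1\ra-t,\ \ t-\la p,z_2\ra,\ \ \la p,z_3\ra-t,\ \
\la v,p_0\wedge v_0\ra\big).
\]
The last entry serves only to fix the starting point of the circle. The sign of
the second entry has been reversed so that, since $|\la p,z_i\ra|<T$,
\begin{equation}\label{eq:L}
L_1L_2<0\quad\text{on }\partial P.
\end{equation}

Only one plane contains $z_1,z_2,z_3$. So $L$ vanishes exactly when
$(p,t)=\pm(p_0,t_0)$ and $v=\pm v_0$, that is, on the orbit of $\xi_0$. These zeros
are nondegenerate. Indeed, let $(\dot p,\dot v,\dot t)\in\ker DL(\xi_0)$. The
vector $\dot p\in p_0^\perp$ is orthogonal to the differences $z_i-z_j$, which span
$p_0^\perp$. Hence $\dot p=0$ and $\dot t=0$. Then $\dot v$ is orthogonal to $p_0$,
$v_0$ and $p_0\wedge v_0$, so $\dot v=0$.

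Equivariant maps $N\to\R^4$ are the sections of the rank $4$ vector bundle
$(N\times\R^4)/G$ over the compact $4$-manifold $N/G$. The zeros of the section
$L\circ\pi$ correspond bijectively to the points of $\pi^{-1}(\xi_0)$. They are
nondegenerate, and their number is odd by Lemma~\ref{lem:family}. Consider the
homotopy of sections
\[
H=(1-\lambda)\,L\circ\pi+\lambda F,\qquad 0\le\lambda\le1.
\]
By \eqref{eq:F} and \eqref{eq:L}, at each point of $\partial N$ there is
$i\in\{1,2\}$ such that $F_i$ and $L_i\circ\pi$ are nonzero and have the same sign.
So $H$ has no zero on $\partial(N/G)\times[0,1]$.

Suppose that $F$ has no zero. Perturb $H$ slightly, keeping it fixed at
$\lambda=0$, so that it becomes smooth and transverse to the zero section. It
still has no zero on $\partial(N/G)\times[0,1]$ or at $\lambda=1$. Its zero set is
then a compact $1$-manifold whose boundary consists of the zeros of $L\circ\pi$ in
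$N/G$. This is impossible, since their number is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:three}]
Apply Proposition~\ref{prop:zero} to a sequence $\Psi_n\to\Phi$. We get disks
$\sigma_n$ through $q_1,q_2,q_3$ with $\delta(\sigma_n)=\Psi_n(\xi_n)$ and
$\xi_n\in P$. Along a subsequence $\xi_n\to\xi$, so
$\delta(\sigma_n)\to\Phi(\xi)$. By (b), a further subsequence of $(\sigma_n)$
converges in $\cM$. The limit contains the three points and has boundary
$\Phi(\xi)$.
\end{proof}

\section{A minimal disk with a given tangent plane}
\label{sec:tangent}

\begin{thm}\label{th:tangent}
For each $q\in\Int M$ and each $2$-plane $V\subset T_qM$, some disk
$\sigma\in\cM$ with round boundary satisfies $q\in\sigma$ and $T_q\sigma=V$.
\end{thm}

\begin{proof}
The disks with round boundary that contain $q$ form a compact subset of $\cM$.
Indeed, the radii of their boundaries are bounded from below by
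Lemma~\ref{lem:short}, and $\delta$ is proper.

Let $e_1,e_2$ be a basis of $V\subset\R^3$. For large $n$,
Theorem~\ref{th:three} gives a disk $\sigma_n=[f_n]$ with round boundary through
$q$, $q+e_1/n$ and $q+e_2/n$. Passing to a subsequence, we may assume that
$\sigma_n$ converges to a disk $\sigma=[f]$ with round boundary through $q$, and
that $f_n\to f$ in $C^1$.

Fix $j\in\{1,2\}$, and write $q=f_n(\zeta_n)$ and $q+e_j/n=f_n(\zeta_n')$. As $f$ is
injective, both $\zeta_n$ and $\zeta_n'$ tend to $\zeta=f^{-1}(q)$. Along a
subsequence, $(\zeta_n'-\zeta_n)/|\zeta_n'-\zeta_n|$ tends to a unit vector $w$. By
the $C^1$ convergence,
\[
\frac{e_j}{n\,|\zeta_n'-\zeta_n|}
=\frac{f_n(\zeta_n')-f_n(\zeta_n)}{|\zeta_n'-\zeta_n|}
\longrightarrow Df(\zeta)\,w\ne0 .
\]
Thus $e_j\in T_q\sigma$ for $j=1,2$, and $T_q\sigma=V$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

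\begin{rem}
Theorem~\ref{th:three} also holds when some $q_i$ lie on $\partial M$. If one of
the points is interior, approximate the others by interior points and use the
compactness noted above. Otherwise take a round circle through the three points.
It is in the image of $\delta$ by (c), since a value that is not attained is
regular.
\end{rem}

\section{From minimal disks to minimal planes}
\label{sec:planes}

As in \cite{ChKe,MaRo}, an asymptotically flat $3$-manifold is $\R^3$ with a metric
$g=g_0+h$, where $g_0$ is Euclidean and $|h|+|x||Dh|+|x|^2|D^2h|\to0$ as
$|x|\to\infty$.

\begin{thm}[Mazet--Rosenberg]\label{th:planes}
Let $M$ be an asymptotically flat $3$-manifold without closed embedded minimal
surfaces. Each of the following requirements is met by some complete properly
embedded minimal plane $\Sigma\subset M$ with quadratic area growth.
\begin{enumerate}
\item $\Sigma$ contains a given point $q_1$, and $T_{q_1}\Sigma$ is a given
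$2$-plane $V$.
\item $\Sigma$ contains three given points $q_1,q_2,q_3$.
\end{enumerate}
\end{thm}

Like \cite{MaRo}, we pass to the limit by means of the following result.

\begin{prop}[{\cite[Proposition~7]{ChKe}}]\label{prop:CK}
Let $M$ be as in Theorem~\ref{th:planes} and let $R_n\to\infty$. Let
$\Sigma_n\subset M$ be embedded minimal disks through a fixed point, with
$\partial\Sigma_n\subset\{|x|=R_n\}$. Assume that $R_n^{-1}\partial\Sigma_n$
converges in $C^{2,\alpha}$ to a great circle. Then a subsequence of $(\Sigma_n)$
converges, smoothly on compact sets, to a complete properly embedded minimal plane
with quadratic area growth.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{th:planes}]
Let $g_n$ be $n^{-2}$ times the pullback of $g$ by $x\mapsto nx$. Then
$g_n\to g_0$ in $C^2$ on compact subsets of $\R^3\setminus\{0\}$, and $(\B,g_n)$
satisfies (H1) and (H2) for large $n$. By Theorem~\ref{th:tangent} or
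Theorem~\ref{th:three}, there is a $g_n$-minimal disk $\sigma_n\subset\B$ with
boundary $\Phi(p_n,v_n,t_n)$ such that $\Sigma_n=n\sigma_n$ meets the requirement.
Both requirements pass to smooth limits, and $U$ is compact. So by
Proposition~\ref{prop:CK} it is enough to prove that $t_n\to0$. Reversing
orientations if necessary, we assume $t_n\ge0$.

We use a logarithmic barrier, as one does to remove a point singularity. Fix
$\eps\in(0,1)$ and let $r=e^{-2/\eps}<\eps$. On the shell $S=\{r\le|x|\le1\}$ put
\[
u_n(x)=\eps\big(\log|x|+|x|^2\big)-\la p_n,x\ra .
\]
The trace of the Euclidean Hessian of $u_n$ on a $2$-plane $\Pi$ is
\[
\eps\Big(\frac{2}{|x|^2}-\frac{2|x^\Pi|^2}{|x|^4}+4\Big)\ge4\eps,
\]
where $x^\Pi$ is the orthogonal projection of $x$ to $\Pi$. The $u_n$ are bounded in
$C^2(S)$ and $g_n\to g_0$ in $C^1(S)$, so the corresponding traces for $g_n$ are
positive when $n$ is large. Since $\sigma_n$ is minimal, $u_n$ is then strictly
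subharmonic on $\sigma_n\cap S$.

On $\partial\sigma_n$ we have $u_n=\eps-t_n$, and on $\{|x|=r\}$ we have
$u_n\le-2+\eps+1\le\eps-t_n$. The maximum principle gives $u_n\le\eps-t_n$ on
$\sigma_n\cap S$. On the other hand, $\sigma_n$ is connected and contains $q_1/n$,
so for large $n$ it contains a point with $|x|=\eps$. There
$u_n\ge\eps\log\eps-\eps$. Hence
\[
\limsup_{n\to\infty}t_n\le2\eps-\eps\log\eps ,
\]
and letting $\eps\to0$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ChKe}
O. Chodosh and D. Ketover, \emph{Asymptotically flat three-manifolds contain
minimal planes}, Adv. Math. \textbf{337} (2018), 171--192. Statements are numbered
as in arXiv:1709.09650.

\bibitem{Gut}
L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom.
Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem{HoWh}
D. Hoffman and B. White, \emph{On the number of minimal surfaces with a given
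boundary}, Ast\'erisque \textbf{322} (2008), 207--224; arXiv:0807.0933.

\bibitem{Mat}
J. Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Universitext, Springer,
Berlin, 2003.

\bibitem{MaRo}
L. Mazet and H. Rosenberg, \emph{Minimal planes in asymptotically flat
three-manifolds}, arXiv:1804.05658.

\bibitem{Sma}
S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math.
\textbf{87} (1965), 861--866.

\bibitem{StTu}
A. H. Stone and J. W. Tukey, \emph{Generalized ``sandwich'' theorems}, Duke Math. J.
\textbf{9} (1942), 356--359.

\bibitem{ToTr}
F. Tomi and A. J. Tromba, \emph{Extreme curves bound embedded minimal surfaces of
the type of the disc}, Math. Z. \textbf{158} (1978), 137--145.

\bibitem{Whi1}
B. White, \emph{The space of $m$-dimensional surfaces that are stationary for a
parametric elliptic functional}, Indiana Univ. Math. J. \textbf{36} (1987),
567--602.

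\bibitem{Whi2}
B. White, \emph{Curvature estimates and compactness theorems in $3$-manifolds for
surfaces that are stationary for parametric elliptic functionals}, Invent. Math.
\textbf{88} (1987), 243--256.

\bibitem{Whi3}
B. White, \emph{New applications of mapping degrees to minimal surface theory}, J.
Differential Geom. \textbf{29} (1989), 143--162.

\bibitem{Whi4}
B. White, \emph{Which ambient spaces admit isoperimetric inequalities for
submanifolds?}, J. Differential Geom. \textbf{83} (2009), 213--228;
arXiv:0804.4012.

\end{thebibliography}

\end{document}
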